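# A Short Proof of the Finite-length Bounds on Tail Probability and Simple Hypothesis Testing for Markov Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe and Hayashi gave finite-length upper and lower bounds for the tail probability of the sample mean of a Markov chain, and for the optimal error probability in testing between two chains. We obtain both of their converse bounds by splitting one exponential moment into two parts and applying Hölder's inequality. The proof needs no tilted distribution on paths, no monotonicity theorem for the relative Rényi entropy, and no Neyman–Pearson argument. It also removes a factor 2 from the testing bound.

## 1. Introduction

For a Markov chain on a finite set, large deviations of the sample mean are governed by the Perron–Frobenius eigenvalue of a tilted transition matrix [2, 3]. The same eigenvalue governs testing between two chains, for which the papers [4, 5] established Hoeffding's exponent. Watanabe and Hayashi [1] turned these limit theorems into bounds for each length $n$. Their bounds can be evaluated at a cost independent of $n$, and are tight for both large and moderate deviations. Their main result has two parts.

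- **(T)** Upper and lower bounds on the tail probability [1, Theorems 8.1 and 8.2].
- **(H)** Upper and lower bounds on the second error probability when the first is at most $e^{-nr}$ [1, Theorem 9.1].

The upper bounds on these probabilities follow by Chernoff's method, so the substance lies in the lower bounds. After estimating the cumulant generating function, the paper [1] proves them in the following steps.

1. Introduce a tilted distribution, and compare it with the original one by the monotonicity of the relative Rényi entropy.
2. Apply a Chernoff bound under the tilted distribution.
3. For (H), set up an auxiliary testing problem between the tilted distribution and one hypothesis, and compare the given test with a Neyman–Pearson test for that problem.
4. Tune the threshold of the auxiliary test so that two error terms balance.

This paper works throughout under the original distribution. For the sum $Y$ under study and a random variable $0\le T\le1$, we write

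$$\mathsf E[e^{\theta Y}]=\mathsf E[Te^{\theta Y}]+\mathsf E[(1-T)e^{\theta Y}].\tag{1.1}$$

Hölder's inequality bounds the last term by means of $\mathsf E[1-T]$, which is the probability we want. In (T), $T$ is the indicator of $\{Y<na\}$, and the other term is bounded pointwise. In (H), $T$ is the test and its first error probability is $\mathsf E[Te^{Y}]$, so the same Hölder inequality bounds the other term as well. Hence an arbitrary test is as easy to handle as a threshold event. Steps 3 and 4 disappear, together with the factor 2 that they cost.

The ingredients are classical. Splitting a mean and bounding one part by a higher moment is the method of Paley and Zygmund [6]. The papers [7, 8, 9] derived other lower bounds on tails from the moment generating function, and [9] applied the Paley–Zygmund inequality to $e^{\theta Y}$. Comparing both errors of a test at an intermediate parameter goes back to Shannon, Gallager and Berlekamp [10] and Blahut [11]. A single Hölder or Rényi estimate for a test is a standard route to strong converses [12, 13], and it appears in the form used here in [14, Appendix A]. Those estimates compare the two hypotheses directly, which corresponds to $\theta\in\{0,1\}$ in (1.1). Our contribution is to show that (1.1) alone gives the converse parts of both (T) and (H), for all values of their free parameters.

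Theorem numbers for [1] refer to its arXiv version. Two constant terms are misprinted there, and the printed inequalities are false. We prove the statements with the constant terms that the arguments of [1] yield. Appendix A gives the exact correspondence and the counterexamples.

Section 2 fixes the notation and summarizes the bounds. Section 3 expresses the relative entropies through the potential function. Section 4 contains the two lemmas on which the proof rests. Sections 5 and 6 deduce (T) and (H), each followed by its asymptotic consequences.

## 2. Summary of results

Let $W(x|\bar x)$ be an irreducible transition matrix on a finite set $\mathcal X$. It may be periodic. Let $X_1,\dots,X_{n+1}$ be the Markov chain with transition matrix $W$ and an arbitrary initial distribution $P_0$. We write $\mathsf P$ and $\mathsf E$ for its probability and expectation. For real functions $g$ and $h$, put

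$$Y:=h(X_1)+\sum_{i=1}^n g(X_{i+1},X_i).$$

### 2.1. Cumulant generating function

We use the Perron–Frobenius theorem [15, Theorem 8.4.4]: the spectral radius of an irreducible non-negative matrix is a positive, algebraically simple eigenvalue, and it has a strictly positive left eigenvector. For the matrix $\tilde W_\theta(x|\bar x):=W(x|\bar x)e^{\theta g(x,\bar x)}$, this gives $\lambda_\theta>0$ and $v_\theta$ with

$$\sum_x v_\theta(x)\tilde W_\theta(x|\bar x)=\lambda_\theta v_\theta(\bar x),\qquad \min_x v_\theta(x)=1.\tag{2.1}$$

As in [1], define the potential function $\phi(\theta):=\log\lambda_\theta$ and

$$\overline\delta(\theta):=\log\sum_xP_0(x)e^{\theta h(x)}v_\theta(x),\qquad \underline\delta(\theta):=\overline\delta(\theta)-\log\max_xv_\theta(x).$$

Because the eigenvalue is simple, $\phi$ is smooth and $\overline\delta,\underline\delta$ are continuous. Also $\phi(0)=0$. We will see that $\mathsf E[e^{\theta Y}]$ lies between

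$$L(\theta):=e^{n\phi(\theta)+\underline\delta(\theta)}\qquad\text{and}\qquad U(\theta):=e^{n\phi(\theta)+\overline\delta(\theta)}.$$

### 2.2. Tail probability

The transition matrices $W_\theta$ and the relative entropies $D$ and $D_{1+s}$ are recalled in Section 3. Every converse bound has the form

$$B(s,\theta,\rho):=nD_{1+s}(W_\theta\|W_0)+\frac{\overline\delta((1+s)\theta)-(1+s)\underline\delta(\theta)}{s}-\frac{1+s}{s}\log(1-\rho),$$

where $B:=+\infty$ if $\rho\ge1$. For $a=\phi'(u)$ with $u\ge0$, we will show

$$
\begin{aligned}
nD(W_u\|W_0)-\overline\delta(u)&\le-\log\mathsf P\{Y\ge na\}\\
&\le\inf_{s>0,\ \theta>u}B\Bigl(s,\theta,\,e^{-nD(W_u\|W_\theta)+\overline\delta(u)-\underline\delta(\theta)}\Bigr).
\end{aligned}\tag{2.2}
$$

For $u\le0$, the same holds for $\mathsf P\{Y\le na\}$, with the infimum over $\theta<u$.

### 2.3. Simple hypothesis testing

Let $W_0=W$ and $W_1$ be irreducible transition matrices with the same support, and let $P_0$ and $P_1$ be initial distributions with the same support. On these supports, choose

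$$g(x,\bar x):=\log\frac{W_1(x|\bar x)}{W_0(x|\bar x)},\qquad h(x):=\log\frac{P_1(x)}{P_0(x)},$$

and set both functions to zero elsewhere. Then $e^Y$ is the likelihood ratio of the two chains. A test is a function $T$ of the path with values in $[0,1]$. Its expectation under $(W_1,P_1)$ is $\mathsf E[Te^Y]$, so the minimum second error probability is

$$\beta_\epsilon:=\min\{\mathsf E[1-T]\ :\ \mathsf E[Te^Y]\le\epsilon\}.$$

For $r=D(W_u\|W_1)$ with $u<1$, we will show

$$
\begin{aligned}
&\sup_{0\le\theta<1}\frac{-n\theta r-n\phi(\theta)-\overline\delta(\theta)}{1-\theta}\le-\log\beta_{e^{-nr}}\\
&\qquad\le\inf_{s>0,\ u<\theta<1}B\Bigl(s,\theta,\,e^{-nD(W_u\|W_\theta)+\frac{1-\theta}{1-u}\overline\delta(u)-\underline\delta(\theta)}\Bigr).
\end{aligned}\tag{2.3}
$$

In [1], the last argument of $B$ is twice as large, which gives a weaker bound.

## 3. Exponential family of transition matrices

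This section only translates notation. Following [5, 16], put

$$W_\theta(x|\bar x):=\lambda_\theta^{-1}v_\theta(x)\tilde W_\theta(x|\bar x)v_\theta(\bar x)^{-1}.$$

By (2.1), this is a transition matrix. It equals $W$ at $\theta=0$. In the setting of Section 2.3, it equals the given $W_1$ at $\theta=1$, and $\phi(1)=0$.

By definition, $sD_{1+s}(W_\theta\|W_u)$ is the logarithm of the Perron–Frobenius eigenvalue of the matrix $W_\theta(x|\bar x)^{1+s}W_u(x|\bar x)^{-s}$, and $D$ is the limit of $D_{1+s}$ as $s\to0$. This matrix is conjugate to $\lambda_\theta^{-1-s}\lambda_u^{s}\tilde W_{(1+s)\theta-su}$ by the diagonal matrix with entries $v_\theta(x)^{1+s}v_u(x)^{-s}$. Hence we recover the formulas of [16]:

$$sD_{1+s}(W_\theta\|W_u)=\phi((1+s)\theta-su)-(1+s)\phi(\theta)+s\phi(u),\tag{3.1}$$

$$D(W_\theta\|W_u)=(\theta-u)\phi'(\theta)-\phi(\theta)+\phi(u).\tag{3.2}$$

## 4. Cumulant generating function

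The Markov property enters only through the following standard estimate; see [3, Section 3.1] and [1, Lemma 6.1].

**Lemma 4.1.** *For every real $\theta$, we have $L(\theta)\le\mathsf E[e^{\theta Y}]\le U(\theta)$.*

*Proof.* By (2.1),

$$\mathsf E\bigl[e^{\theta g(X_{i+1},X_i)}v_\theta(X_{i+1})\bigm|X_1,\dots,X_i\bigr]=\lambda_\theta v_\theta(X_i).$$

Using this for $i=n,\dots,1$ gives $\mathsf E[e^{\theta Y}v_\theta(X_{n+1})]=U(\theta)$. The claim follows from $1\le v_\theta\le U(\theta)/L(\theta)$. ∎

Now let $0\le T\le1$ and $\theta=\kappa b+(1-\kappa)u$ with $0\le\kappa<1$. Since $T\le T^\kappa$ (where $0^0=1$), we have $Te^{\theta Y}\le(Te^{bY})^\kappa(e^{uY})^{1-\kappa}$. Hölder's inequality and Lemma 4.1 therefore give

$$\mathsf E[Te^{\theta Y}]\le\mathsf E[Te^{bY}]^{\kappa}\,U(u)^{1-\kappa}.\tag{4.1}$$

**Lemma 4.2.** *Let $0\le T\le1$, $\theta\in\mathbb R$ and $s>0$. If $\mathsf E[Te^{\theta Y}]\le\rho L(\theta)$, then*

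$$-\log\mathsf E[1-T]\le B(s,\theta,\rho).$$

*Proof.* We may assume $\rho<1$. Use (1.1) and Lemma 4.1, and then apply (4.1) to $1-T$ with $b=0$, $u=(1+s)\theta$ and $\kappa=s/(1+s)$:

$$(1-\rho)L(\theta)\le\mathsf E[(1-T)e^{\theta Y}]\le\mathsf E[1-T]^{\frac{s}{1+s}}\,U((1+s)\theta)^{\frac1{1+s}}.$$

Taking logarithms, we obtain

$$-\log\mathsf E[1-T]\le\frac1s\log U((1+s)\theta)-\frac{1+s}s\log\bigl((1-\rho)L(\theta)\bigr).$$

The right hand side is $B(s,\theta,\rho)$ by (3.1). ∎

## 5. Tail probability

We first apply Lemma 4.2 to a threshold event.

**Theorem 5.1.** *For any real $a$, put $\rho_a(\theta,u):=e^{n(\theta-u)a}U(u)/L(\theta)$. Then*

$$\sup_{\theta\ge0}\bigl[n\theta a-n\phi(\theta)-\overline\delta(\theta)\bigr]\le-\log\mathsf P\{Y\ge na\}\le\inf_{\substack{s>0,\ \theta\in\mathbb R\\ u\le\theta}}B(s,\theta,\rho_a(\theta,u)),\tag{5.1}$$

$$\sup_{\theta\le0}\bigl[n\theta a-n\phi(\theta)-\overline\delta(\theta)\bigr]\le-\log\mathsf P\{Y\le na\}\le\inf_{\substack{s>0,\ \theta\in\mathbb R\\ u\ge\theta}}B(s,\theta,\rho_a(\theta,u)).\tag{5.2}$$

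*In particular, (2.2) and its counterpart for the lower tail hold.*

*Proof.* For $\theta\ge0$, Markov's inequality gives $\mathsf P\{Y\ge na\}\le e^{-n\theta a}U(\theta)$. This is the first inequality of (5.1).

For the second, let $T$ be the indicator of $\{Y<na\}$. When $u\le\theta$, we have $Te^{\theta Y}\le e^{n(\theta-u)a}e^{uY}$. Thus $\mathsf E[Te^{\theta Y}]\le\rho_a(\theta,u)L(\theta)$, and Lemma 4.2 applies.

Changing the signs of $g,h,a,\theta,u$ gives (5.2). Finally, if $a=\phi'(u)$, then (3.2) gives

$$ua-\phi(u)=D(W_u\|W_0),\qquad(\theta-u)a+\phi(u)-\phi(\theta)=-D(W_u\|W_\theta),$$

which yields (2.2) and its counterpart. ∎

One choice of the parameters covers large and moderate deviations together. For this we assume $\phi''>0$, which is a standing assumption in [1].

**Corollary 5.2.** *Assume $\phi''>0$ and fix $K>0$. As $n\to\infty$, uniformly in $u\in[0,K]$,*

$$-\log\mathsf P\{Y\ge n\phi'(u)\}=nD(W_u\|W_0)+O(1+u\sqrt n).$$

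*Proof.* The lower bound is in (2.2). On $[0,K+2]$, choose constants with $|\overline\delta|,|\underline\delta|\le C$ and $0<m\le\phi''\le M$. Define $\gamma>0$ by $m\gamma^2/2=2C+\log2$. For $n\ge\gamma^2$, put

$$d:=\gamma/\sqrt n,\qquad\theta:=u+d,\qquad s:=d/\theta.$$

By Taylor's theorem, $nD(W_u\|W_\theta)\ge m\gamma^2/2$. So the last argument of $B$ in (2.2) is at most $1/2$, and the last two terms of $B$ are $O(1+1/s)$. By convexity,

$$
\begin{aligned}
D_{1+s}(W_\theta\|W_0)&=\theta\,\frac{\phi(\theta+d)-\phi(\theta)}{d}-\phi(\theta)\\
&\le\theta\phi'(u+2d)-\phi(u)-d\phi'(u)\le D(W_u\|W_0)+2Md\theta.
\end{aligned}
$$

Since $nd\theta=\gamma^2/s$ and $1/s=1+u\sqrt n/\gamma$, the claim follows. ∎

A fixed $u$ gives the large deviation limit. If instead $\phi'(u)=\phi'(0)+\xi n^{-t}$ with $\xi>0$ and $0<t<1/2$, then $u\sim\xi n^{-t}/\phi''(0)$. The main term is then asymptotic to $n^{1-2t}\xi^2/(2\phi''(0))$ and the error is $O(n^{1/2-t})$, which gives the moderate deviation limit. The lower tail follows by a change of sign.

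**Remark 5.3.** The two estimates behind the converse in (5.1) are numerically equivalent to those in [1, Theorem A.2], where they are obtained through a tilted distribution and the relative Rényi entropy. For (T), we save only this apparatus. For (H), the next section replaces the estimate itself.

## 6. Simple hypothesis testing

We now take the setting of Section 2.3 and apply Lemma 4.2 to the test.

**Theorem 6.1.** *For $r\ge0$ and $u\le\theta<1$, put*

$$\sigma_r(\theta,u):=e^{-nr\frac{\theta-u}{1-u}}\,U(u)^{\frac{1-\theta}{1-u}}\big/L(\theta).$$

*Then*

$$\sup_{0\le\theta<1}\frac{-n\theta r-n\phi(\theta)-\overline\delta(\theta)}{1-\theta}\le-\log\beta_{e^{-nr}}\le\inf_{\substack{s>0\\ u\le\theta<1}}B(s,\theta,\sigma_r(\theta,u)).\tag{6.1}$$

*In particular, (2.3) holds.*

*Proof.* For $0\le\theta<1$, let $T$ be the indicator of $\{Y<c\}$, where $c$ is determined by $e^{(1-\theta)c}U(\theta)=e^{-nr}$. Then

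$$\mathsf E[Te^Y]\le e^{(1-\theta)c}U(\theta)=e^{-nr},\qquad \mathsf E[1-T]\le e^{-\theta c}U(\theta)=\bigl(e^{n\theta r}U(\theta)\bigr)^{\frac1{1-\theta}}.$$

This proves the first inequality.

For the second, let $T$ be any test with $\mathsf E[Te^Y]\le e^{-nr}$. Inequality (4.1) with $b=1$ and $\kappa=\frac{\theta-u}{1-u}$ gives $\mathsf E[Te^{\theta Y}]\le\sigma_r(\theta,u)L(\theta)$, and Lemma 4.2 applies.

Finally, if $r=D(W_u\|W_1)$, then $-r-\phi(u)=(1-u)\phi'(u)$ by (3.2). The coefficient of $n$ in $\log\sigma_r(\theta,u)$ is therefore

$$\kappa\bigl(-r-\phi(u)\bigr)+\phi(u)-\phi(\theta)=(\theta-u)\phi'(u)+\phi(u)-\phi(\theta)=-D(W_u\|W_\theta),$$

which yields (2.3). ∎

The test used for the first inequality is deterministic. Hence (6.1) also holds when randomized tests are excluded.

**Corollary 6.2.** *Assume $\phi''>0$ and fix $0<K<1$. As $n\to\infty$, uniformly in $u\in[0,K]$ and with $r=D(W_u\|W_1)$,*

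$$-\log\beta_{e^{-nr}}=nD(W_u\|W_0)+O(1+u\sqrt n).$$

*Proof.* At $\theta=u$, the fraction on the left of (2.3) equals $nD(W_u\|W_0)-\overline\delta(u)/(1-u)$. For the upper bound, take $s$ and $\theta$ as in the proof of Corollary 5.2. For large $n$ we have $\theta<1$ and $0<\frac{1-\theta}{1-u}\le1$, so that proof applies unchanged. ∎

A fixed $u$ gives the Hoeffding exponent $D(W_u\|W_0)$ of [4, 5]. For $r=D(W_0\|W_1)-\xi n^{-t}$, we again have $u\sim\xi n^{-t}/\phi''(0)$, and we obtain the moderate deviation limit in [1, Corollary 9.4].

**Remark 6.3.** The factor in front of $\sigma_r$, which is 2 in [1] and 1 in (6.1), cannot be lowered further. Take $n=1$, $P_0=P_1$ and $W_i(x|\bar x)=Q_i(x)>0$ on $\{0,1\}$, with $e^{-r}=Q_1(0)<Q_0(0)$. The indicator of $\{X_2=0\}$ shows that $\beta_{e^{-r}}\le Q_0(1)$. Here $U(\theta)=L(\theta)=\sum_xQ_0(x)^{1-\theta}Q_1(x)^\theta$. Fix $\theta\in(0,1)$, and let $u\to-\infty$ and $s\to\infty$. Then $\sigma_r(\theta,u)L(\theta)\to Q_0(0)^{1-\theta}Q_1(0)^\theta$ and $B\to-\log Q_0(1)$. A smaller factor would give a strictly smaller limit, and hence a false bound.

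## 7. Conclusion

We have derived the finite-length bounds (T) and (H) from the eigenvector equation (2.1) and the inequalities of Markov and Hölder. Both converse bounds are instances of Lemma 4.2, and they differ only in a one-line estimate of $\mathsf E[Te^{\theta Y}]$. This gives the testing bound with the best possible factor in front of $\sigma_r$. A single choice of parameters then yields the large and moderate deviation limits for both problems.

## Appendix A. Relation with the statements in [1]

Nothing in this appendix is used in the proofs above. It concerns the arXiv version of [1]; we have not compared the journal text.

### A.1. Correspondence

Our $Y$ is $\tilde g^n(X^{n+1})$ in [1].

- Theorem 8.1 of [1] consists of the first inequalities in (5.1), (5.2) and (2.2).
- Form (a) of Theorem 8.2 is the second inequality in (5.1), with $u=\theta+\bar\theta$. Forms (b) and (c) are (2.2), with $u={\phi'}^{-1}(a)$. The lower tail corresponds in the same way.
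- Form (a) of Theorem 9.1 is (6.1) with $u=(1+\bar\theta)\theta-\bar\theta$, with $\theta$ restricted to $(0,1)$, and with $2\sigma_r$ in place of $\sigma_r$. Forms (b) and (c) are (2.3), with $u=\hat\theta(r)$ and the same factor 2.

We have corrected two terms.

1. In Theorem 8.2, the term $(1+s)\underline\delta(\theta)$ of $B$ is printed as $\underline\delta(\theta)$. Theorem 9.1 has the factor $1+s$.
2. In the first inequality of Theorem 9.1, $\overline\delta(\theta)$ is printed as $\underline\delta(\theta)$.

In both cases, our term is the one obtained by substituting Lemma 6.1 of [1] into the bounds of its Appendix A.

There are also three smaller slips. In forms (a) and (b) of Theorem 8.2, the $\delta$-terms of the exponent are printed inside the bracket multiplied by $n$; we follow form (c). One factor $n$ in the bound for the lower tail is printed as $n-1$. In Theorem 8.1, the supremum is said to equal its value at ${\phi'}^{-1}(a)$, whereas in general it is only at least that value.

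### A.2. Tail probability

The first correction is necessary even when $h=0$. Let $\mathcal X=\{0,1\}$, $W(1|0)=1/8$, $W(1|1)=1/2$ and $g(x,\bar x)=x$. Take $X_1=0$, $n=1$ and $a=1/2$, which exceeds the stationary mean $1/5$. Then $-\log\mathsf P\{Y\ge a\}=\log8$.

As $\theta\to\infty$, we have $e^{-\theta}\lambda_\theta\to1/2$ and $v_\theta\to(1,4)$. Hence, for fixed $s$ and $u={\phi'}^{-1}(a)$,

$$\overline\delta(\theta)\to0,\quad\underline\delta(\theta)\to-\log4,\quad D_{1+s}(W_\theta\|W_0)\to\log2,\quad D(W_u\|W_\theta)\to\infty.$$

The printed bound would give $\log8\le\log2+\frac1s\log4$, which fails for $s>1$. The bound (2.2) gives $\log8\le\log2+\frac{1+s}s\log4$, which becomes an equality as $s\to\infty$.

### A.3. Simple hypothesis testing

For the second correction, let $\mathcal X=\{0,1\}$ and

$$W_0(0|0)=W_1(0|0)=\tfrac3{20},\qquad W_0(1|1)=W_1(0|1)=\tfrac1{50}.$$

Start both chains at $0$, and take $n=1$ and $r=\log2$. The two laws of $(X_1,X_2)$ coincide, so $\beta_{1/2}=1/2$.

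At $\theta=1/2$, equation (2.1) holds with $\lambda_\theta=0.49$ and $v_\theta=(5/2,1)$. Thus $\underline\delta(1/2)=0$. The printed bound would give $\beta_{1/2}\le2(0.49)^2<1/2$, which is false.
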